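\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\hd}[1]{\mathsf{Cat}_{\mathsf{hd}}^{#1}}
\newcommand{\wg}[1]{\mathsf{Cat}_{\mathsf{wg}}^{#1}}
\newcommand{\fun}[1]{[(\Delta^{#1})^{op},\Cat]}
\newcommand{\Ps}{\mathsf{Ps}}
\newcommand{\SegPs}{\mathsf{SegPs}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ul}{\underline{l}}
\newcommand{\ur}{\underline{r}}
\newcommand{\pro}[3]{#1\times_{#2}\overset{#3}{\cdots}\times_{#2}#1}

\begin{document}

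\title[Strictification of Segalic pseudo-functors]
{A short proof of the strictification theorem for Segalic pseudo-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Paoli's theorem that the strictification of a Segalic
pseudo-functor is a weakly globular $n$-fold category. The proof rests on the
observation that the induced Segal maps are levelwise fully faithful, so that
they are equivalences as soon as their truncations are.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary and self-contained proof, in all
dimensions, of the main theorem of Paoli's paper \cite{Pa}.

In Tamsamani's multi-simplicial approach to weak $n$-categories \cite{Ta}, the
cells of each dimension form a set and the Segal maps are only equivalences.
Weakly globular $n$-fold categories make the opposite choice. Their Segal maps
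are isomorphisms, and the sets of cells give way to the homotopically discrete
structures of \cite{PaHd}. The two models are compared in \cite{PaRig} and
\cite{PaMod}.

The passage from the first model to the second goes through a class of
pseudo-functors, called Segalic. It depends on \cite[Theorem 4.5]{Pa}, according
to which the strictification of Power \cite{Pow} and Lack \cite{Lack} restricts
to a functor
\begin{equation*}
  L_n:\SegPs\fun{n-1}\to\wg{n}.
\end{equation*}
This is Theorem \ref{the-main} below. The case $n=2$ is due to Paoli and Pronk
\cite[Proposition 2.3]{PP}.

The main difficulty for general $n$ is to show that the induced Segal maps are
$(n-1)$-equivalences. In \cite{Pa} this is done by a criterion for weak
globularity (Proposition 3.16 there). The criterion is proved by treating $n=2$
and $n=3$ separately and then showing, along with it, that slices in the second
simplicial direction are weakly globular. To apply it, one proves that
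$n$-equivalences reflect homotopical discreteness (Proposition 3.10 and
Corollary 3.11), runs two further inductions on Segalic pseudo-functors (Lemma
4.2 and Proposition 4.3), and computes the structure map of a pseudo-algebra
(Lemma 4.4). The later account \cite[Chapter 7]{PaSeg} follows the same plan.
The theory is also presented in the book \cite{PaBook}; our detailed comparisons
are with the text of \cite{Pa}.

We start from Paoli's argument for double categories \cite[Lemma 3.14]{Pa}: an
induced Segal map is fully faithful, and it is bijective on isomorphism classes.
Our contribution is to show that this argument works in every dimension, if full
faithfulness is understood \emph{levelwise}. At each level, the source and the
target of an induced Segal map are full subcategories of the same product.
Moreover, a levelwise fully faithful map is an equivalence whenever its
truncation is one. This gives the criterion in a form whose hypotheses pass at
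once from a pseudo-functor to its strictification. We therefore need no second
simplicial direction, no theory of equivalences between homotopically discrete
objects, and no induction on pseudo-functors. From earlier work we use only the
definitions, the description of internal categories by their nerves, and Power's
construction, which we write out.

Section \ref{sec-prelim} fixes notation and describes the strictification.
Section \ref{sec-wg} recalls weakly globular $n$-fold categories and proves the
criterion, Proposition \ref{pro-crit}. Section \ref{sec-seg} recalls Segalic
pseudo-functors and deduces Theorem \ref{the-main}.

\section{Preliminaries}\label{sec-prelim}

This section collects standard material on multinerves, isomorphism classes and
strictification.

\subsection{Simplicial objects and $n$-fold categories}

We write $\uk=(k_1,\ldots,k_m)$ for an object of $\Delta^m$, and $\uk(j,i)$ for
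the result of replacing its $i$-th entry by $j$. Suppose that $s=k_i\geq 2$. For
$1\leq j\leq s$, let $\nu_j:\uk(1,i)\to\uk$ be the edge $[1]\to[s]$ from $j-1$
to $j$ in direction $i$, and the identity in the other directions. The
\emph{Segal maps} of a functor $X$ from $(\Delta^m)^{op}$ to $\Set$ or $\Cat$
are the maps
\begin{equation}\label{eq-segal}
  \mu=(X(\nu_1),\ldots,X(\nu_s)):X_{\uk}\to\pro{X_{\uk(1,i)}}{X_{\uk(0,i)}}{s}.
\end{equation}

By taking multinerves, we identify the category $\Cat^n$ of $n$-fold categories
with the category of $n$-simplicial sets whose Segal maps are all bijective. In
particular $\Cat^0=\Set$. An $n$-fold category is \emph{discrete} if its
multinerve is constant, and we then identify it with a set.

For $n\geq1$ we may read the last simplicial direction as a category. Then
$\Cat^n$ becomes the full subcategory of $\fun{n-1}$ on the functors whose Segal
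maps are all isomorphisms. This embedding is called $J_n$ in \cite{Pa}; we leave
it implicit.

\begin{notation}\label{not-level}
Let $X\in\Cat^n$ with $n\geq 1$. The \emph{levels} of $X$ are the categories
$X_{\uk}$ for $\uk\in\Delta^{n-1}$. We call $X_{\uk}$ a \emph{boundary level} if
some entry of $\uk$ is $0$. Thus a category has one level, itself, and no
boundary level.

Fixing the first index of the multinerve at $s\geq 0$ gives $X_s\in\Cat^{n-1}$.
For $n\geq2$, the boundary levels of $X$ are the levels of $X_0$ together with
the boundary levels of all the $X_s$.
\end{notation}

\subsection{Equivalence relations and isomorphism classes}

An \emph{equivalence relation} is a category equivalent to a discrete one, that
is, a groupoid in which parallel arrows are equal. Products and full
subcategories of equivalence relations are equivalence relations. Let
$p:\Cat\to\Set$ take a category to its set of isomorphism classes of objects.

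\begin{lemma}\label{lem-pb}
Let $A\to E\leftarrow B$ be a diagram in $\Cat$.
\begin{itemize}
  \item[a)] If $E$ is an equivalence relation, then $A\times_E B$ is a full
  subcategory of $A\times B$.
  \item[b)] If $E$ is discrete, then the canonical map
  $p(A\times_E B)\to pA\times_E pB$ is a bijection.
\end{itemize}
\end{lemma}

\begin{proof}
a) Take an arrow of $A\times B$ between objects of $A\times_E B$. Its two
components have parallel, hence equal, images in $E$.

b) The map is injective by a). It is surjective because any representatives of a
pair in $pA\times_E pB$ have the same image in $E$.
\end{proof}

By repetition, the lemma also applies to iterated pullbacks such as the one in
\eqref{eq-segal}.

The functor $p$ identifies isomorphic functors. Hence, applied at each $\uk$, it
turns a functor or pseudo-functor $X:(\Delta^m)^{op}\to\Cat$ into an
$m$-simplicial set $pX$, the \emph{truncation} of $X$. For $X\in\Cat^n$, the
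$(n-1)$-simplicial set $pX$ need not lie in $\Cat^{n-1}$; when it does, it is
the $p^{(n)}X$ of \cite{Pa}. For $n\geq2$ we have $p(X_s)=(pX)_s$.

\subsection{The strictification of a pseudo-functor}\label{sbs-st}

Let $\Ps\fun{m}$ be the category of pseudo-functors and pseudo-natural
transformations. The strictification functor
\begin{equation*}
  \St:\Ps\fun{m}\to\fun{m}
\end{equation*}
of \cite{Pow}, \cite{Lack} defines $L=\St H$ by factoring the action of $H$ as
\begin{equation*}
  \coprod_{\ur}\Delta^m(\uk,\ur)\times H_{\ur}\longrightarrow L_{\uk}
  \xrightarrow{\ g_{\uk}\ }H_{\uk},
\end{equation*}
where the first functor is bijective on objects and the second is fully
faithful. Explicitly (compare \cite[Remark 2.4]{PP}):
\begin{itemize}
  \item An object of $L_{\uk}$ is a pair $(u,x)$, where $u:\uk\to\ur$ is a map
  in $\Delta^m$ and $x$ is an object of $H_{\ur}$. We have $g_{\uk}(u,x)=H(u)x$.
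  \item An arrow $(u,x)\to(v,y)$ is an arrow $H(u)x\to H(v)y$ of $H_{\uk}$.
  \item For $w:\ul\to\uk$, the functor $L(w)$ sends $(u,x)$ to $(uw,x)$. On
  arrows it is $H(w)$, conjugated by the structure isomorphisms
  $H(w)H(u)x\cong H(uw)x$.
\end{itemize}
The coherence axioms of $H$ make $L$ a strict functor. Each $g_{\uk}$ is an
equivalence of categories, since it is fully faithful and
$g_{\uk}(\mathrm{id},x)\cong x$. By the definition of $L(w)$, there are natural
isomorphisms
\begin{equation}\label{eq-g}
  H(w)\,g_{\uk}\cong g_{\ul}\,L(w).
\end{equation}

\section{Weakly globular $n$-fold categories}\label{sec-wg}

In Sections \ref{sbs-hd} and \ref{sbs-wg} we recall the definitions of
\cite[Section 3]{Pa}, adding sets as the case $n=0$. In Section \ref{sbs-crit}
we prove the criterion for weak globularity. All subcategories of $\Cat^n$
defined here are full and closed under isomorphism.

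\subsection{Homotopically discrete $n$-fold categories}\label{sbs-hd}

\begin{definition}
Let $\hd{0}=\Set$, and let $\hd{1}$ consist of the equivalence relations. For
$n\geq2$, the category $\hd{n}$ of \emph{homotopically discrete} $n$-fold
categories consists of those $X\in\Cat^n$ for which $pX$ and all the $X_s$ lie
in $\hd{n-1}$.
\end{definition}

\begin{lemma}\label{lem-hd}
Let $X\in\Cat^n$ with $n\geq1$. Then $X\in\hd{n}$ if and only if all levels of
$X$ are equivalence relations and $pX\in\hd{n-1}$.
\end{lemma}

\begin{proof}
For $n=1$ this is the definition. Let $n\geq2$. Both conditions include
$pX\in\hd{n-1}$, so assume this. Then $p(X_s)=(pX)_s\in\hd{n-2}$ for every $s$.
By induction, $X_s\in\hd{n-1}$ exactly when the levels of $X_s$ are equivalence
relations. As $s$ varies, these are all the levels of $X$.
\end{proof}

The \emph{discretization} of $X\in\hd{n}$ is the set $X^d$ obtained by
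truncating $n$ times, regarded as a discrete $n$-fold category. The natural map
$\gamma_X:X\to X^d$ is the identity for $n=0$. For $n\geq1$ it is given by the
quotient functors $X_{\uk}\to pX_{\uk}$, followed by $\gamma_{pX}$. Thus, for
$n\geq 1$,
\begin{equation}\label{eq-gamma}
  (pX)^d=X^d,\qquad p\gamma_X=\gamma_{pX}.
\end{equation}

\subsection{Weak globularity and $n$-equivalences}\label{sbs-wg}

Let $n\geq1$, and let $X\in\Cat^n$ have $X_0\in\hd{n-1}$. Composing the two
faces $X_1\to X_0$ with $\gamma_{X_0}$ gives a map $X_1\to X_0^d\times X_0^d$,
whose fiber over $(a,b)$ is denoted $X(a,b)$. For $s\geq2$, the \emph{induced
Segal map} is the composite
\begin{equation*}
  \hat\mu_s^X:X_s\cong\pro{X_1}{X_0}{s}\longrightarrow\pro{X_1}{X_0^d}{s}.
\end{equation*}
Both $X(a,b)$ and the target of $\hat\mu^X_s$ are formed by pullbacks over
discrete objects. So if $n\geq2$ and $pX\in\Cat^{n-1}$, Lemma \ref{lem-pb} b)
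and \eqref{eq-gamma} give identifications, natural in $X$,
\begin{equation}\label{eq-p}
  p(X(a,b))=(pX)(a,b),\qquad p\hat\mu_s^X=\hat\mu_s^{pX}.
\end{equation}

\begin{definition}\label{def-wg}
Let $\wg{0}=\Set$, with the bijections as $0$-equivalences. For $n\geq1$, the
category $\wg{n}$ of \emph{weakly globular} $n$-fold categories consists of
those $X\in\Cat^n$ such that
\begin{itemize}
  \item[(W1)] $X_s\in\wg{n-1}$ for all $s\geq0$;
  \item[(W2)] $X_0\in\hd{n-1}$;
  \item[(W3)] $\hat\mu_s^X$ is an $(n-1)$-equivalence in $\wg{n-1}$ for all
  $s\geq2$;
  \item[(W4)] $pX\in\wg{n-1}$.
\end{itemize}
A map $f:X\to Y$ in $\wg{n}$ is an \emph{$n$-equivalence} if $pf$ and all the
maps $f(a,b):X(a,b)\to Y(fa,fb)$, for $a,b\in X_0^d$, are $(n-1)$-equivalences.
\end{definition}

Every category satisfies (W1)--(W4), and a functor is bijective on hom-sets and
on isomorphism classes exactly when it is an equivalence. So $\wg{1}=\Cat$ with
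its usual equivalences, which is where the definition in \cite{Pa} starts.

\subsection{A criterion for weak globularity}\label{sbs-crit}

Part a) of the next proposition is a levelwise form of Paoli's criterion
\cite[Proposition 3.16 b)]{Pa}. Part b) ensures that the maps we consider lie in
the right category. Part c) is what shortens the proof. It extends the known
fact that levelwise equivalences of categories are equivalences in the higher
sense (see \cite[Section 3.1]{PP} and \cite{PaBook}).

\begin{proposition}\label{pro-crit}
Let $n\geq1$.
\begin{itemize}
  \item[a)] An $n$-fold category $X$ is weakly globular if and only if its
  boundary levels are equivalence relations and $pX\in\wg{n-1}$.
  \item[b)] Every discrete $n$-fold category $D$ is weakly globular, and so is
  the pullback of any diagram $X\to D\leftarrow Y$ with $X,Y\in\wg{n}$.
  \item[c)] Let $f:X\to Y$ be a map in $\wg{n}$ which is fully faithful at each
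  level. If $pf$ is an $(n-1)$-equivalence, then $f$ is an $n$-equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
For $n=1$, parts a) and b) hold because $\wg{1}=\Cat$, and c) is the definition
of a $1$-equivalence. Let $n\geq2$, and assume all three parts in dimension
$n-1$.

\medskip
a) Let $X$ be weakly globular. Then $pX\in\wg{n-1}$ by (W4). The levels of $X_0$
are equivalence relations by Lemma \ref{lem-hd}, and so are the boundary levels
of each $X_s$, by a) in dimension $n-1$. These are all the boundary levels of
$X$.

Conversely, let $X$ satisfy the two conditions, the second of which is (W4). By
(W1) and (W2) for $pX$,
\begin{equation*}
  p(X_s)=(pX)_s\in\wg{n-2},\qquad p(X_0)=(pX)_0\in\hd{n-2}.
\end{equation*}
The boundary levels of $X_s$ and all levels of $X_0$ are equivalence relations.
So (W1) follows from a) in dimension $n-1$, and (W2) follows from Lemma
\ref{lem-hd}.

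It remains to check (W3). By (W1) and b) in dimension $n-1$, the map
$\hat\mu_s^X$ lies in $\wg{n-1}$. At level $\ur\in\Delta^{n-2}$ it is, up to the
Segal isomorphism, the inclusion
\begin{equation*}
  \pro{X_{1,\ur}}{X_{0,\ur}}{s}\ \subseteq\ \pro{X_{1,\ur}}{X_0^d}{s}.
\end{equation*}
By Lemma \ref{lem-pb} a), both sides are full subcategories of $(X_{1,\ur})^s$.
Hence $\hat\mu_s^X$ is fully faithful at each level. By \eqref{eq-p} its
truncation is $\hat\mu_s^{pX}$, which is an $(n-2)$-equivalence by (W3) for
$pX$. So $\hat\mu_s^X$ is an $(n-1)$-equivalence, by c) in dimension $n-1$.

\medskip
b) We apply a), which is now proved in dimension $n$. The levels of $D$ are
discrete, and $pD$ is discrete, hence weakly globular by induction. So
$D\in\wg{n}$. The pullback $X\times_DY$ is an $n$-fold category, since limits
commute with limits. By Lemma \ref{lem-pb}, its boundary levels are full
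subcategories of the equivalence relations $X_{\uk}\times Y_{\uk}$, and its
truncation is $pX\times_{pD}pY$. The latter is weakly globular by induction.

\medskip
c) Let $a,b\in X_0^d$. The fiber $X(a,b)$ is a pullback of $X_1$ and a point
over a discrete object. It therefore lies in $\wg{n-1}$ by b), and its levels
are full subcategories of those of $X_1$. The same holds for $Y(fa,fb)$ and
$Y_1$. Hence $f(a,b)$ is a map in $\wg{n-1}$ which is fully faithful at each
level. By \eqref{eq-p} its truncation is $(pf)(a,b)$, which is an
$(n-2)$-equivalence because $pf$ is an $(n-1)$-equivalence. By induction,
$f(a,b)$ is an $(n-1)$-equivalence. Thus $f$ is an $n$-equivalence.
\end{proof}

\section{Segalic pseudo-functors and their strictification}\label{sec-seg}

We now recall the class of pseudo-functors introduced in
\cite[Definition 4.1]{Pa}, and apply Proposition \ref{pro-crit} a) to their
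strictifications.

\subsection{Segalic pseudo-functors}

Let $H\in\Ps\fun{m}$ with $m\geq1$. Isomorphic functors into a discrete category
are equal. So when $H_{\uk(0,i)}$ is discrete, formula \eqref{eq-segal} defines
a Segal map for $H$, even though $H$ is not strict.

\begin{definition}\label{def-seg}
The pseudo-functor $H$ is \emph{Segalic} if
\begin{itemize}
  \item[(S1)] $H_{\uk}$ is discrete whenever some entry of $\uk$ is $0$;
  \item[(S2)] all Segal maps of $H$ are isomorphisms;
  \item[(S3)] $pH\in\wg{m}$.
\end{itemize}
We write $\SegPs\fun{m}$ for the full subcategory of such $H$.
\end{definition}

For $m=1$, condition (S3) follows from the other two by Lemma \ref{lem-pb} b).

\subsection{The strictification theorem}

To see that $\St H$ is an $n$-fold category, we examine its Segal maps
separately on objects and on arrows. On objects we decompose $[s]$ into its
edges, as in \cite[Lemma 2.2 c)]{PP} and \cite[Lemma 4.4 c)]{Pa}. On arrows the
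isomorphisms \eqref{eq-g} suffice.

\begin{theorem}[Paoli]\label{the-main}
For every $n\geq2$, the functor $\St$ restricts to a functor
\begin{equation*}
  L_n:\SegPs\fun{n-1}\to\wg{n}.
\end{equation*}
For every Segalic $H$ and every $\uk\in\Delta^{n-1}$, the functor
$g_{\uk}:(L_nH)_{\uk}\to H_{\uk}$ is an equivalence of categories.
\end{theorem}

\begin{proof}
Let $H$ be Segalic and put $L=\St H$. We saw in Section \ref{sbs-st} that each
$g_{\uk}$ is an equivalence. Since $\wg{n}$ is full in $\fun{n-1}$, it only
remains to show that $L\in\wg{n}$. Fix $\uk$ and $i$ with $s=k_i\geq2$, and
consider the Segal map
\begin{equation*}
  \mu:L_{\uk}\to\pro{L_{\uk(1,i)}}{L_{\uk(0,i)}}{s}.
\end{equation*}

An object of its target is a list $(u_1,x_1),\ldots,(u_s,x_s)$ of objects of
$L_{\uk(1,i)}$ whose adjacent faces agree. Since $L$ acts on objects by
precomposition, this means the following: the $u_j$ have the same codomain $\ur$
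and the same components in all directions other than $i$; the $x_j$ are all
equal; and the $i$-th components $[1]\to[r_i]$ of the $u_j$ are edges, each
ending where the next begins. Such a chain of edges comes from exactly one
monotone map $[s]\to[r_i]$. Hence $\mu$ is bijective on objects.

By \eqref{eq-g}, the square
\begin{equation*}
\begin{CD}
  L_{\uk} @>{(L(\nu_1),\ldots,L(\nu_s))}>> (L_{\uk(1,i)})^s\\
  @V{g_{\uk}}VV @VV{(g_{\uk(1,i)})^s}V\\
  H_{\uk} @>{(H(\nu_1),\ldots,H(\nu_s))}>> (H_{\uk(1,i)})^s
\end{CD}
\end{equation*}
commutes up to natural isomorphism. Its vertical functors are equivalences, and
its bottom functor is fully faithful by (S1), (S2) and Lemma \ref{lem-pb} a). So
the top functor is fully faithful. The top functor is $\mu$ followed by the
inclusion of a subcategory, so $\mu$ is fully faithful as well. Thus $\mu$ is an
isomorphism, and $L\in\Cat^n$.

By (S1), each boundary level of $L$ is equivalent to a discrete category, so it
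is an equivalence relation. By \eqref{eq-g}, the bijections $pg_{\uk}$ form an
isomorphism $pL\cong pH$, so $pL\in\wg{n-1}$ by (S3). Proposition
\ref{pro-crit} a) now gives $L\in\wg{n}$.
\end{proof}

\begin{remark}
The proof uses only three properties of $H$: that $H_{\uk}$ is an equivalence
relation when $\uk$ has a zero entry, that the bottom functors of the squares
above are fully faithful, and that $pH\in\wg{n-1}$. Conversely, let $H$ be any
pseudo-functor such that $\St H$ is weakly globular. Then $\St H$ has these
three properties, by Proposition \ref{pro-crit} a) and Lemma \ref{lem-pb} a),
and they pass to $H$ along the equivalences $g_{\uk}$, by \eqref{eq-g}. They
therefore characterize the pseudo-functors whose strictification is a weakly
globular $n$-fold category.
\end{remark}

\end{document}
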